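\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mech}[2]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}\small #1
\begin{enumerate}\setlength{\itemsep}{1pt}#2\end{enumerate}\end{minipage}}\end{center}}

\title{A Polynomial Time 2.39-Approximate Budget Feasible Mechanism\\ for Monotone Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a buyer who has a fixed budget and a monotone submodular valuation, and who faces sellers with private costs. A budget feasible mechanism must elicit these costs truthfully and buy a valuable set without paying more than the budget. Jalaly and Tardos gave a randomized polynomial time mechanism with approximation ratio 5. The ratio has since been lowered to 3.796, and to 3 if the running time is unrestricted.

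We give a universally truthful mechanism with ratio 2.39. It runs in polynomial time with a value oracle, respects the budget in every run, and needs no large market assumption. Its ratio is below $1+\sqrt2$, a lower bound for all deterministic mechanisms. The lower bound for universally truthful mechanisms is 2, and we do not close the remaining gap.
\end{abstract}

\section{Introduction}
In \emph{prior-free budget feasible mechanism design}, introduced by Singer \cite{singer}, a buyer procures items from strategic sellers and the budget limits her total payment. A standard example is a requester hiring workers on a crowdsourcing platform. For additive valuations the best ratio of a universally truthful mechanism is exactly 2 \cite{chen,gravin}. For monotone submodular valuations the known ratios are much larger, especially in polynomial time. One difficulty is that the underlying optimization problem can only be solved approximately, and an approximation algorithm may react erratically to a change in one bid. We show how to control these reactions at a small cost in the ratio.

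\paragraph{Our Model}
There is a set $A$ of $n$ sellers. Seller $i$ owns one indivisible item and has a private cost $c_i\ge0$. His utility is his payment, less $c_i$ if his item is bought. The buyer has a budget $B$ and a public monotone submodular valuation $v$ with $v(\emptyset)=0$, given by a value oracle. The benchmark is $\opt=\max\{v(S):c(S)\le B\}$. A mechanism has ratio $\rho$ if its winning set satisfies $\E[v(S)]\ge\opt/\rho$ on every instance. We require truthfulness, individual rationality and budget feasibility for every outcome of the random choices.

\paragraph{Our Contribution}
Our main result, Theorem \ref{thm:main}, is a polynomial time mechanism with ratio 2.39. Table \ref{tab} compares it with the best earlier bounds that we know of.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}\hline
 & Polynomial time & Unrestricted time\\\hline
Jalaly and Tardos \cite{jt} & 5 & 4\\\hline
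Best previous bound & 3.796 \cite{hanlu} & 3 \cite{anag}\\\hline
This paper & 2.39 & 2.39\\\hline
Lower bound \cite{chen} & 2 & 2\\\hline
\end{tabular}
\caption{\small Ratios of universally truthful mechanisms for monotone submodular valuations.}
\label{tab}
\end{table}

\begin{itemize}
\item In Section \ref{sec:pool} we treat additive valuations when the buyer can also buy from a divisible \emph{pool} at a known price. We give a mechanism whose guarantee decays exponentially in the total cost of the sellers.
\item In Section \ref{sec:main} we reduce the submodular problem to this one. We split the sellers into heavy and light ones so that a nearly optimal set has only a constant number of heavy members. Light sellers receive posted prices and form the pool. Heavy sellers are chosen by maximizing a score exactly. The score is designed so that a single light bid is unlikely to affect how much of the pool is bought.
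\item In Section \ref{sec:crowd} we apply the result to crowdsourcing markets with heterogeneous tasks.
\end{itemize}
Whether ratio 2 is attainable remains open, even in exponential time. Our running time is a polynomial of very large degree, so the mechanism is not a practical substitute for those of \cite{jt,hanlu}.

\paragraph{Related Work}
Singer \cite{singer} gave the first constant ratio for monotone submodular valuations. Chen, Gravin and Lu \cite{chen} improved it to 7.91. They also proved lower bounds of 2 for universally truthful mechanisms and $1+\sqrt2$ for deterministic ones, both for additive valuations. Jalaly and Tardos \cite{jt} obtained the ratios in Table \ref{tab}. For large markets, studied earlier by Anari, Goel and Nikzad \cite{anari}, they gave a deterministic polynomial time mechanism with ratio 2.58. Deterministic clock auctions for general markets reached 4.75 \cite{balk}, then 4.45 \cite{eagle}, and recently 3.796 in linear time \cite{hanlu}. Anagnostides et al.\ \cite{anag} obtained ratio 3 without computational constraints.

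Two of these lines of work are close to ours. Our additive mechanism follows the design of Gravin, Jin, Lu and Zhang \cite{gravin}, in which pruning is followed by random posted prices. We use a different stopping rule and different prices, in order to handle the pool and get an exponential guarantee. The idea of selecting sellers by maximizing a potential that trades value against bids is, to our knowledge, due to \cite{anag}.

We also borrow several general tools. Prices proportional to marginal values go back to \cite{singer}, and estimating the optimum from a sample is used in \cite{bei}. Our margin is a version of the distance to instability from differential privacy \cite{st}. The random colors are from color coding \cite{ayz}, and Lemma \ref{lem:stable} uses the argument of the isolation lemma \cite{mvv}.

\section{Preliminaries}
We scale costs so that $B=1$ and discard all sellers who bid more than 1. Let $v_{\max}$ be the largest value of a remaining seller. We may assume $v_{\max}>0$. We write $v(j\mid S)=v(S\cup\{j\})-v(S)$ and $c(S)=\sum_{i\in S}c_i$. Submodularity and monotonicity give
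\begin{equation}\label{eq:sub}
v(T)\le v(S)+\sum_{j\in T\setminus S}v(j\mid S).
\end{equation}
If $S$ is ordered and $m_j$ is the marginal value of $j$ with respect to its predecessors, then
\begin{equation}\label{eq:order}
v(T)\ge\sum_{j\in T}m_j\quad\text{for all }T\subseteq S,\text{ with equality for }T=S.
\end{equation}

An allocation rule is \emph{monotone} if a winner who lowers his bid still wins. The \emph{threshold} of a winner is the supremum of his winning bids, with the other bids fixed.

\begin{theorem}[Myerson \cite{myerson}]\label{thm:myerson}
A deterministic monotone allocation rule that pays thresholds to the winners and nothing to the losers is truthful and individually rational.
\end{theorem}

All our payments are thresholds. We regard all random choices as made in advance, so monotonicity for each of their outcomes gives universal truthfulness. Ties are broken in a fixed order. Oracle calls, arithmetic operations and uniform random draws take unit time. We also use the polynomial time algorithm of Sviridenko \cite{svir}, which maximizes a monotone submodular function under a knapsack constraint within a factor $e/(e-1)<2$.

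Throughout the paper,
\[
\lambda=0.57,\qquad \gamma=0.78,\qquad \kappa=\lambda e/2<\gamma,\qquad \varphi(u)=\tfrac12e^{\lambda u}.
\]
We have $\varphi(0.78)<0.78$, $\varphi(1)<0.885$ and $\varphi(1.78)<1.39$. Hence, by convexity,
\begin{equation}\label{eq:phi}
\varphi(u)\le u\ \text{ on }[\gamma,1],\qquad \varphi(u)\le(1+u)/2\ \text{ on }[0,1.78].
\end{equation}

\section{A Mechanism for Additive Valuations with a Pool}\label{sec:pool}
In this section seller $i$ has value $w_i\ge0$ and bid $c_i\in[0,1]$, and values add. There is also a pool of value $x\ge0$. Let $W=x+\sum_iw_i>0$. The buyer may buy any amount $y\le x$ from the pool at price $y/(\gamma W)$. Our goal is expected value $\kappa We^{-\lambda C}$, where $C=\sum_ic_i$ may exceed the budget.

The first stage raises a rate $r$ and drops the sellers whose value per unit of cost falls below it. A maximum over an empty set is 0, and $w_i/0=\infty$.

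\mech{\textsc{Prune}$(x,w,c)$}{
\item Let $r=\max_iw_i$ and $S=\{i:w_i>0,\ w_i/c_i\ge r\}$.
\item Let $R=\min\{x+w(S),\ (x+w(S)-\max_{i\in S}w_i)/\gamma\}$. If $r\ge R$, return $(S,r)$.
\item If $w_i/c_i\ge R$ for all $i\in S$, set $r=R$ and return $(S,r)$.
\item Remove from $S$ a seller with the smallest ratio $w_i/c_i$, set $r$ to this ratio, and go to Step 2.
}

The rate never decreases, and its final value is in $(0,W]$. The inequality $x+w(S)\ge\gamma r$ holds initially, since a seller of largest value is in $S$. Steps 3 and 4 preserve it by the definition of $R$. For the rest of the section we \emph{divide all values by the final rate}, so that $r=1$. Put $m=x+w(S)$ and $g=\gamma W$. One unit of money now buys $g$ units of the pool, and the following hold.
\begin{itemize}
\item[(P1)] $c_i\le w_i\le1$ for $i\in S$, and $c_i\ge w_i$ for $i\notin S$.
\item[(P2)] $W\ge1$ and $W\ge m\ge\gamma$.
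\item[(P3)] Either $m\le1$, or $m-\max_{i\in S}w_i\le\gamma$.
\end{itemize}

The second stage makes one offer to each seller in $S$. A seller accepts, and wins, if his bid is at most the offer. The offers use the following distribution. Let $w\le1$ and $z\le\gamma$ be such that $d=w+z-1>0$. Then $\mu_{w,z}$ has an atom $q$ at $0$, density 1 on $(0,d)$, and an atom $q'$ at $d$, where
\[
(q,q')=\begin{cases}(1-z,\ 1-w)&\text{if }w\le\gamma,\\[2pt]
\big(\tfrac12(1-d^2),\ \tfrac12(1-d)^2\big)&\text{if }w>\gamma.\end{cases}
\]
In both cases $q+d+q'=1$, and $d\le\min\{w,z\}$.

\mech{\textsc{Pool-Auction}$(x,w,c)$}{
\item Run \textsc{Prune} and rescale the values as above.
\item If $m\le1$, or if $w(S)\le1$ and $g\le1$, offer $w_i$ to every $i\in S$. Spend the remaining $1-w(S)$ on the pool, or less if the pool runs out. Halt.
\item Let $i^*$ be a seller of largest value in $S$. Put $w=w_{i^*}$, $z=m-w$ and $d=m-1$. Draw $\tau\sim\mu_{w,z}$ and offer $w-\tau$ to $i^*$.
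\item Let $f=(z-d+\tau)/z$ if $i^*$ accepts, and $f=1$ otherwise. Offer $fw_i$ to every other $i\in S$. Spend $fx$ on the pool, or less if it runs out.
}

If Step 3 is reached then $m>1$. So $S\neq\emptyset$ and $z\le\gamma$ by (P3), and $\mu_{w,z}$ is defined.

\begin{lemma}\label{lem:poolmon}
For fixed randomness, \textsc{Pool-Auction} is monotone, and the threshold of each winner is at most his offer.
\end{lemma}
\begin{proof}
If a seller survives \textsc{Prune} and lowers his bid, no step of \textsc{Prune} changes. So all bids with which he survives give the same pair $(S,r)$. Given this pair, his offer does not depend on his own bid. He wins exactly when he survives and bids at most this offer.
\end{proof}

The approximation guarantee rests on two extreme cases. In the first, the value $z$ belongs to one seller. In the second it belongs entirely to the pool. The proof is a calculation, which we give in Appendix \ref{app}.

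\begin{lemma}\label{lem:two}
Let $\tau\sim\mu_{w,z}$ and $g\ge\max\{1,\gamma(1+d)\}$. For all $a\in[0,w]$ and $b\in[0,z]$,
\begin{align*}
F(a,b)&:=w\Pr[\tau\le a]+z\Pr[\tau>a\text{ or }\tau\ge d-b]\ \ge\ \varphi(a+b),\\
G(a)&:=z\Pr[\tau>a]+\E\big[(w+\min\{z,g(z-d+\tau)\})\mathbf 1_{\tau\le a}\big]\ \ge\ \varphi(a+z).
\end{align*}
\end{lemma}

\begin{theorem}\label{thm:pool}
The expected value that \textsc{Pool-Auction} buys from the sellers and the pool together is at least $\kappa We^{-\lambda C}$.
\end{theorem}
\begin{proof}
Let $\Gamma=\kappa We^{-\lambda C}$ and $U=m-c(S)\ge0$. By (P1), $C\ge c(S)+W-m=W-U$. Put $\psi(W)=\lambda We^{1-\lambda W}\le1$. Then
\begin{equation}\label{eq:target}
\Gamma\le\psi(W)\varphi(U)\le\varphi(U)\qquad\text{and}\qquad\Gamma\le\kappa W\le g.
\end{equation}

Suppose the mechanism halts in Step 2. All offers are accepted, so the value is
\[
\min\{m,\ w(S)+g(1-w(S))\}\ge\min\{m,1,g\}.
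\]
If $m\le1$, then $\Gamma\le\varphi(m)\le m$ by (P2) and \eqref{eq:phi}. Otherwise $g\le1<m$. In both cases $\Gamma\le\min\{m,1,g\}$.

Now suppose Step 3 is reached and $g\ge1$. We have $g\ge\gamma m=\gamma(1+d)$. Put $a=w-c_{i^*}$, and $b_i=z(1-c_i/w_i)$ for the other sellers in $S$. Seller $i^*$ accepts exactly when $\tau\le a$. Another seller $i$ accepts exactly when $\tau>a$ or $\tau\ge d-b_i$. The pool supplies $(x/z)\min\{z,gfz\}$. The numbers $x/z$ and $w_i/z$, for $i\in S\setminus\{i^*\}$, sum to 1. By Lemma \ref{lem:two} and convexity, the expected value is
\[
\frac xzG(a)+\sum_{i\in S\setminus\{i^*\}}\frac{w_i}zF(a,b_i)\ \ge\
\varphi\Big(a+x+\sum_{i\in S\setminus\{i^*\}}(w_i-c_i)\Big)=\varphi(U)\ge\Gamma.
\]

Finally, suppose Step 3 is reached and $g<1$. Then $w(S)>1$, so $x<W-1$. Since $1>g\ge\gamma(1+d)$, the last calculation shows that the expected value would be at least $\varphi(U)$ if a unit of money bought one unit of the pool. The true value is lower by at most
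\[
(1-g)x\le(1-\gamma W)(W-1)\le\frac{(1-\gamma)^2}{4\gamma}<0.016.
\]
The function $\psi$ increases on $[0,1/\lambda]$, and $W<1/\gamma$. So $\psi(W)\le\psi(1/\gamma)<0.96$. By \eqref{eq:target}, $\varphi(U)-\Gamma\ge0.04\,\varphi(U)\ge0.02$, which covers the loss.
\end{proof}

\begin{lemma}\label{lem:poolbudget}
In every run, the accepted offers and the price of the pool purchase total at most 1.
\end{lemma}
\begin{proof}
This is clear in Step 2. In Steps 3 and 4 the total is at most $(w-\tau)+(z-d+\tau)=1$ if $i^*$ accepts, and at most $z\le1$ otherwise.
\end{proof}

\section{A 2.39 Approximation Mechanism for Submodular Valuations}\label{sec:main}
Fix a constant $\eps\le1/10$ with $1/\eps$ an integer, and let $\zeta=\eps^3$. For a number $\delta$ with $1/\delta$ a positive integer, define
\begin{equation}\label{eq:param}
k=\frac4{\eps^5\delta^2},\qquad \beta=\frac\zeta k,\qquad \nu=\frac{\zeta^4}k,\qquad
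L=\frac k{\zeta^2\beta\nu},\qquad \eta=\frac\zeta L.
\end{equation}
The numbers $k$, $1/\beta$, $L$ and $1/\eta$ are integers, and $\eta<\delta$. Let $\delta_0=1$, and let $\delta_{t+1}$ be the value of $\eta$ obtained from $\delta=\delta_t$. None of these constants depends on the instance.

\subsection{Splitting the Market}
We first fix the scale of $v$ and collect a cheap set $Z$. Sellers are then classified by their marginal values with respect to $Z$.

\mech{\textsc{Split}$(\eps)$}{
\item Put each seller in $A_0$ independently with probability $\eps$. These sellers never win. Let $\sigma$ be the larger of $v_{\max}$ and the value found by Sviridenko's algorithm on $A_0$. Rescale $v$ so that $\sigma=\eps^2/4$.
\item Put each other seller in $A_1$ independently with probability $\eps$. Start with $Z=\emptyset$ and scan $A_1$ in order of index. Give $j$ the price $p_j=\eps\,v(j\mid Z)$, and add him to $Z$ if $c_j\le p_j$.
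\item Draw $t$ uniformly from $\{0,\dots,1/\eps-1\}$. Let $\delta=\delta_t$ and fix the parameters \eqref{eq:param}.
\item A seller $j\notin A_0\cup A_1$ is \emph{heavy} if $v(j\mid Z)>\eta$, and \emph{light} otherwise. Give each heavy seller an independent uniform color $\chi(j)\in\{1,\dots,k\}$.
}

Since $\sigma\le\opt$, after rescaling we always have
\begin{equation}\label{eq:scale}
v_{\max}\le\eps^2/4\le\opt,\qquad\text{and hence}\qquad\zeta\le4\eps\cdot\opt.
\end{equation}

\begin{lemma}\label{lem:split}
To each outcome of \textsc{Split} we can assign a set $O'$ of heavy and light sellers such that $c(O')\le1$, $v(O')\le1$, the heavy members of $O'$ have distinct colors, and $\E[v(O')/\opt]\ge1-6\eps$.
\end{lemma}
\begin{proof}
Let $O$ be an optimal set, with marginal values $m_j$ in some fixed order. Let $O''$ consist of those $j\in O\setminus(A_0\cup A_1)$ with $v(j\mid Z)\notin(\delta_{t+1},\delta_t]$. These intervals are disjoint for different $t$, and $Z$ is independent of $t$. So each member of $O$ is left out with probability at most $3\eps$. By \eqref{eq:order}, $\E[v(O'')/\opt]\ge1-3\eps$.

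Let $N$ be the number of heavy members of $O''$. We take $O'=O''$ unless one of the following events occurs, in which case we take $O'=\emptyset$. It suffices to show that each has probability at most $\eps$.

\emph{The rescaled optimum exceeds 1.} In the original scale this means $\opt>4\sigma/\eps^2$, which requires $\opt>4v_{\max}/\eps^2$. The sum $Y=\sum_{j\in O\cap A_0}m_j$ has mean $\eps\,\opt$ and variance at most $\eps\,v_{\max}\opt$. By Chebyshev's inequality, $Y\ge\eps\,\opt/2$ with probability at least $1-\eps$. In that case $\sigma\ge Y/2\ge\eps\,\opt/4$, and the event does not occur.

\emph{We have $\opt\le1$ and $N>2/(\eps^2\delta)$.} Condition on $t$ and on a set $A_0$ for which $\opt\le1$. Then $v(Z)\le1$ throughout the scan. Indeed, if this holds before $j$ is added, then afterwards $c(Z)\le\eps\,v(Z)\le2\eps$, so $v(Z)\le\opt\le1$.

Go through $A\setminus A_0$ in order, revealing membership in $A_1$ on the way. Call $j$ a candidate if $c_j\le\eps\delta$ and $v(j\mid Z)>\delta$ when he is reached. A candidate is in $A_1$ with probability $\eps$, and then he joins $Z$ and raises its value by more than $\delta$. So the expected number of candidates is at most $1/(\eps\delta)$. A heavy member of $O''$ is either a candidate, by submodularity, or one of at most $1/(\eps\delta)$ members of $O$ that cost more than $\eps\delta$. Thus $\E[N]\le2/(\eps\delta)$, and Markov's inequality applies.

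\emph{We have $N\le2/(\eps^2\delta)$ and two heavy members of $O''$ share a color.} This has probability at most $(2/(\eps^2\delta))^2/k=\eps$.
\end{proof}

\subsection{The Score Mechanism}
A \emph{target} is a number $W\in\{\zeta,2\zeta,\dots,1\}$. For a target $W$, a set $X$ of light sellers and a light seller $j$, let
\[
p_j^W(X)=\frac{v(j\mid Z\cup\{i\in X:i<j\})}{\gamma W}\le\frac{\eta}{\gamma W}.
\]
Call $j$ a \emph{mismatch} of $X$ if exactly one of the statements $j\in X$ and $c_j\le p_j^W(X)$ holds. A scan in order of index recovers $X$ from its set of mismatches. In particular there is a unique set $X_W$ with no mismatches, namely the outcome of sequential posted pricing. The \emph{pool} for $W$ is $P_W=Z\cup X_W$. Once the target is fixed we write $p_j=p_j^W(X_W)$ for light $j$. This price does not depend on $c_j$.

A \emph{configuration} is a pair $(W,H)$ of a target and a possibly empty set of heavy sellers with distinct colors. We attach three things to it.
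\begin{itemize}
\item \emph{Margin.} Let $D(W,H)$ be the least number of mismatches of a set $X$ of light sellers with $v(Z\cup X\cup H)<W$. If this number exceeds $L$, or there is no such set, let $D(W,H)=L$.
\item \emph{Weights.} List $H$ by color as $i_1,\dots,i_h$. For $0\le\ell\le h$, let $y_\ell$ be $\min\{W,v(P_W\cup\{i_1,\dots,i_\ell\})\}$ rounded down to a multiple of $\beta$. Put $x=y_0$ and $w_{i_\ell}=y_\ell-y_{\ell-1}$. If $D(W,H)>0$, then $x+w(H)=W$.
\item \emph{Score.} Let $\hat c_i$ be $c_i$ rounded up to a multiple of $\beta$, and put
\[
\Phi(W,H)=\ln W-\lambda\hat c(H)-\frac{L-D(W,H)}{\zeta L}
+\xi_W+\sum_{i\in H}\big(\xi'_{\chi(i),\hat c_i}+\xi''_{\chi(i),w_i}\big).
\]
\end{itemize}
The \emph{noise variables} in the score are independent. There is one variable $\xi_W$, uniform on $[0,\zeta]$, for each target. There are variables $\xi'_{a,u}$ and $\xi''_{a,u}$, uniform on $[0,\nu]$, for each color $a$ and each $u\in\{0,\beta,\dots,1\}$. The total noise in a score lies in $[0,2\zeta]$.

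\mech{\textsc{Score-Mechanism}$(\eps)$}{
\item Run \textsc{Split}$(\eps)$ and choose a configuration $(W,H)$ of maximum score. If $x+w(H)<W$, select nobody and halt.
\item Run \textsc{Pool-Auction} on $H$ with pool value $x$, values $w_i$ and bids $\hat c_i$, using the colors as the names of the sellers. Select its winners. Let $y\le x$ be the amount it buys from the pool.
\item If $y>0$, place disjoint intervals of lengths $p_j$, for $j\in P_W$, consecutively on a circle of circumference $v(P_W)/(\gamma W)$. Take a uniformly random arc of length $y/(\gamma W)$. Select the sellers whose intervals lie inside it.
\item The winners are the selected sellers, except for those light sellers who are not stable.
}

The intervals fit on the circle because $\eps\le1/(\gamma W)$, so each price is at most the corresponding marginal value divided by $\gamma W$. In Step 4, a light seller $j$ is \emph{stable} if the following hold, with the randomness and the other bids fixed:
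\begin{itemize}
\item[(S1)] all bids of $j$ in $[0,1]$ lead to the same target in Step 1;
\item[(S2)] for this target, every bid $c_j\le p_j$ leads to $j$ being selected.
\end{itemize}
Stability does not depend on the bid that $j$ actually makes.

\begin{lemma}\label{lem:mon}
For fixed randomness, \textsc{Score-Mechanism} is monotone. The threshold of a heavy winner is at most his offer in \textsc{Pool-Auction}. The threshold of any other winner $j$ is $p_j$.
\end{lemma}
\begin{proof}
Sellers in $A_0$ never win. A seller $j\in A_1$ loses if $c_j>p_j$, and all bids $c_j\le p_j$ give the same run. A light seller who is not stable loses with every bid, and a stable one wins exactly when $c_j\le p_j$.

The bid of a heavy seller $i$ has no effect on pools, margins or weights. It enters the scores only through the term $-\lambda\hat c_i+\xi'_{\chi(i),\hat c_i}$, which is common to all configurations containing $i$. This term decreases in $\hat c_i$, because $\nu<\lambda\beta$. So if $i$ is in the chosen configuration, he remains in it when he lowers his bid. Moreover, all bids that put him in the chosen configuration give the same configuration, the best one containing $i$. For these bids the input of \textsc{Pool-Auction} differs only in $\hat c_i$. The claim follows from Lemma \ref{lem:poolmon} and $c_i\le\hat c_i$.
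\end{proof}

We next bound the value of the selected set. Let
\[
\rho_0=\frac{2\gamma}{\lambda^2}\,e^{\lambda+\lambda/\gamma-2}=2.3861\ldots
\]

\begin{lemma}\label{lem:value}
Fix the outcome of \textsc{Split} and the noise, and let $O'$ be as in Lemma \ref{lem:split}. The selected set $\tilde S$ satisfies $\E[v(\tilde S)]\ge v(O')/\rho_0-7\zeta$.
\end{lemma}
\begin{proof}
Let $(W,H)$ be the chosen configuration and $\Phi$ its score. We first show that
\begin{equation}\label{eq:score}
\E[v(\tilde S)]\ge\kappa e^{\Phi-2\zeta}-2\zeta.
\end{equation}
If $D(W,H)=0$, then $e^{\Phi-2\zeta}\le e^{-1/\zeta}\le\zeta$, and \eqref{eq:score} is trivial. Otherwise $x+w(H)=W$, and Step 2 is reached. List $Z$, then $X_W$, both by index, and then $H$ by color. Let $m_j$ be the marginal values in this order.

For $i\in H$ we have $m_i\ge w_i-\beta$, and $|H|\beta\le\zeta$. For $j\in P_W$ we have $\gamma Wp_j\le\zeta$. This follows from $\eta\le\zeta$ if $j$ is light, and from \eqref{eq:scale} if $j\in Z$. Given $y>0$, each $j\in P_W$ is therefore selected with probability at least $(y-\zeta)/v(P_W)$. So the selected members of the pool contribute at least $y-\zeta$ to $\sum_{j\in\tilde S}m_j$ in expectation, and this is also true if $y=0$. By \eqref{eq:order} and Theorem \ref{thm:pool},
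\[
\E[v(\tilde S)]\ge\kappa We^{-\lambda\hat c(H)}-2\zeta,
\]
which implies \eqref{eq:score}.

Now we exhibit a configuration with a high score. Let $V=v(O')$, let $H^*$ be the heavy part of $O'$, and let $s$ be the cost of its light part. Applying $u\le e^{u-1}$ to $u=\lambda(1+\gamma s)/\gamma$ gives
\begin{equation}\label{eq:rho}
\frac{\kappa e^{-\lambda(1-s)}}{1+\gamma s}\ge\frac1{\rho_0}.
\end{equation}
If $V/(1+\gamma s)<2\zeta$, then $V/\rho_0<2\zeta$ and there is nothing to prove. Otherwise there is a target $W^*$ with
\[
\frac V{1+\gamma s}-2\zeta\le W^*\le\frac{V-\zeta}{1+\gamma s}.
\]
Let $X$ have at most $L$ mismatches for $W^*$, and consider a light seller $j\in O'\setminus X$. His marginal value with respect to $Z\cup X\cup H^*$ is at most $\eta$. If he is not a mismatch, it is also less than $\gamma W^*c_j$. By \eqref{eq:sub},
\[
v(Z\cup X\cup H^*)\ge V-L\eta-\gamma W^*s\ge W^*.
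\]
Hence $D(W^*,H^*)=L$. Since $\hat c(H^*)\le1-s+\zeta$, we get $\Phi\ge\ln W^*-\lambda(1-s)-\zeta$. Together with \eqref{eq:rho} and $V\le1$, this gives
\[
\kappa e^{\Phi-2\zeta}\ge e^{-3\zeta}V/\rho_0-2\zeta\ge V/\rho_0-5\zeta.
\]
The lemma now follows from \eqref{eq:score}.
\end{proof}

It remains to show that Step 4 rarely removes anyone. A light seller may well change which heavy sellers are chosen. We show that he is unlikely to change their colors, weights or rounded bids, and \textsc{Pool-Auction} sees nothing else about them.

\begin{lemma}\label{lem:stable}
Fix the bids and the outcome of \textsc{Split}. With probability at least $1-\eps$ over the noise, every selected light seller is stable, whatever the random choices in Steps 2 and 3.
\end{lemma}
\begin{proof}
Let $\pi=1/(\zeta L)=\zeta\beta\nu/k\le\zeta^4$. The \emph{signature} of a configuration is the set of triples $(\chi(i),\hat c_i,w_i)$ for $i\in H$. Consider two events.
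\begin{itemize}
\item[(E1)] Every configuration whose target differs from the chosen one scores more than $4\zeta^4$ below the maximum.
\item[(E2)] Every configuration whose signature differs from the chosen one scores more than $2\pi$ below the maximum.
\end{itemize}
Each noise variable occurs at most once in any score. If (E2) fails, some variable $\xi'_{a,u}$ or $\xi''_{a,u}$ occurs in exactly one of two configurations that are both within $2\pi$ of the maximum. Then the best score containing this variable and the best score not containing it differ by at most $2\pi$. Given the other variables, this confines it to an interval of length $4\pi$. There are at most $4k/\beta$ such variables, so (E2) fails with probability at most $(4k/\beta)(4\pi/\nu)=16\zeta$. The same argument for the $1/\zeta$ variables $\xi_W$ shows that (E1) fails with probability at most $8\zeta^2$. The sum is less than $\eps$.

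Assume both events hold, let $W$ be the chosen target, and let $j$ be a selected light seller. Changing $c_j$ changes the number of mismatches of every set by at most one, so it changes every margin by at most one. It may also change the weights, which moves the sum of the $\xi''$ terms by at most $k\nu=\zeta^4$. Every score therefore moves by at most $2\zeta^4$. By (E1) the chosen target is still $W$, which proves (S1).

Suppose further that the new bid is at most $p_j$. Then $P_W$, its prices, the number $x$, and the weights of all configurations with target $W$ are unchanged. The scores of these configurations move by at most $\pi$. By (E2), the newly chosen configuration has the same signature as the old one. So \textsc{Pool-Auction} receives the same input and buys the same amount $y$. The circle and the arc are the same, and $j$ is selected again. This proves (S2).
\end{proof}

\begin{lemma}\label{lem:budget}
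With threshold payments, \textsc{Score-Mechanism} is budget feasible in every run.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mon}, heavy winners are paid at most their offers. The other winners are paid the lengths of disjoint intervals inside the arc, so they receive at most $y/(\gamma W)$ in total. This is the price of the pool purchase, and Lemma \ref{lem:poolbudget} applies.
\end{proof}

We can now prove our main theorem.

\begin{theorem}\label{thm:main}
For monotone submodular valuations, \textsc{Score-Mechanism}$(\eps)$ is universally truthful, individually rational and budget feasible. For fixed $\eps$ it runs in polynomial time with a value oracle. Its winning set $S$ satisfies
\[
\E[v(S)]\ge(1/\rho_0-31\eps)\,\opt.
\]
In particular, for $\eps=10^{-5}$ it is a $2.39$ approximation.
\end{theorem}
\begin{proof}
The incentive and budget properties follow from Theorem \ref{thm:myerson} and Lemmas \ref{lem:mon} and \ref{lem:budget}. Given the outcome of \textsc{Split}, Lemmas \ref{lem:value} and \ref{lem:stable} show that the expected value of $S$ is at least $(1-\eps)v(O')/\rho_0-7\zeta$. Divide by $\opt$ and take expectations. By \eqref{eq:scale} and Lemma \ref{lem:split},
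\[
\E[v(S)/\opt]\ge\frac{(1-\eps)(1-6\eps)}{\rho_0}-28\eps\ge\frac1{\rho_0}-31\eps.
\]
For $\eps=10^{-5}$ the right side exceeds $1/2.387-0.00031>1/2.39$.

For the running time, there are at most $(n+1)^k/\zeta$ configurations. For each target there are at most $(n+1)^L$ sets with at most $L$ mismatches, and each is found by one scan. So all margins and scores, and hence Steps 1 to 3, take polynomial time.

In these steps the bid of a light seller $j$ is only compared with prices $p_j^W(X)$ for which $X$ has at most $L$ mismatches before $j$. These prices form a list of polynomial length that does not depend on $c_j$. To test stability, we rerun Steps 1 to 3 with $c_j$ equal to each of these prices, and with one bid from each interval into which they divide $[0,1]$.
\end{proof}

The payments are also computable in polynomial time. A winner from the pool receives $p_j$. For a heavy winner we try the bids $0,\beta,\dots,1$ and pay the largest one that wins.

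\section{Application to Crowdsourcing Markets}\label{sec:crowd}
Jalaly and Tardos \cite[Section 5]{jt} consider a market given by an edge-weighted bipartite graph between workers and tasks. The value of a set of workers is the maximum weight of a matching between them and the tasks, and a hired worker may be left unassigned. As they note, this valuation is monotone and submodular. A matching algorithm provides its value oracle, so Theorem \ref{thm:main} applies.

\begin{corollary}
These crowdsourcing markets admit a polynomial time, universally truthful, individually rational and budget feasible mechanism with ratio $2.39$.
\end{corollary}

For this model, \cite{jt} obtains ratio 5 in general and, deterministically, 2.58 in large markets.

\begin{thebibliography}{99}\small
\bibitem{ayz} N. Alon, R. Yuster and U. Zwick. Color-coding. \emph{J. ACM}, 1995.
\bibitem{anag} I. Anagnostides, K. Bhawalkar, C. Liaw, A. Mehta, G. Velegkas and W. Zheng. From compensation design to budget-feasible mechanisms: A constant approximation for subadditive valuations. arXiv:2608.04337, 2026.
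\bibitem{anari} N. Anari, G. Goel and A. Nikzad. Mechanism design for crowdsourcing: An optimal $1-1/e$ competitive budget-feasible mechanism for large markets. \emph{FOCS}, 2014.
\bibitem{balk} E. Balkanski, P. Garimidi, V. Gkatzelis, D. Schoepflin and X. Tan. Deterministic budget-feasible clock auctions. \emph{SODA}, 2022.
\bibitem{bei} X. Bei, N. Chen, N. Gravin and P. Lu. Budget feasible mechanism design: From prior-free to Bayesian. \emph{STOC}, 2012.
\bibitem{chen} N. Chen, N. Gravin and P. Lu. On the approximability of budget feasible mechanisms. \emph{SODA}, 2011.
\bibitem{gravin} N. Gravin, Y. Jin, P. Lu and C. Zhang. Optimal budget-feasible mechanisms for additive valuations. \emph{ACM Trans. Econ. Comput.}, 2020.
\bibitem{hanlu} K. Han and P. Lu. Improved budget-feasible mechanisms for submodular valuations: Beating 4 deterministically in linear time. arXiv:2612.47310, 2026.
\bibitem{eagle} K. Han, Y. Wu, H. Huang and S. Cui. Triple Eagle: Simple, fast and practical budget-feasible mechanisms. \emph{NeurIPS}, 2023.
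\bibitem{jt} P. Jalaly and \'E. Tardos. Simple and efficient budget feasible mechanisms for monotone submodular valuations. arXiv:1703.10681, 2017.
\bibitem{mvv} K. Mulmuley, U. Vazirani and V. Vazirani. Matching is as easy as matrix inversion. \emph{Combinatorica}, 1987.
\bibitem{myerson} R. Myerson. Optimal auction design. \emph{Math. Oper. Res.}, 1981.
\bibitem{singer} Y. Singer. Budget feasible mechanisms. \emph{FOCS}, 2010.
\bibitem{st} A. Smith and A. Thakurta. Differentially private feature selection via stability arguments, and the robustness of the Lasso. \emph{COLT}, 2013.
\bibitem{svir} M. Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. \emph{Oper. Res. Lett.}, 2004.
\end{thebibliography}

\appendix
\section{Deferred Proof of Lemma \ref{lem:two}}\label{app}
Recall that $w\le1$, $z\le0.78$ and $0<d=w+z-1\le\min\{w,z\}$. The function $(e^{\lambda u}-1-\lambda u)/u^2$ is increasing, and $e^{0.78\lambda}<1.56$. Hence
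\begin{equation}\label{eq:quad}
e^{\lambda u}\le1+0.57u+0.19u^2\qquad\text{for }0\le u\le0.78.
\end{equation}
We prove the bound on $G$ in two cases and the bound on $F$ in three.

\paragraph{Case 1: $G(a)$ with $a<d$.}
Since $g\ge1$ and $\tau\le d$, we have $w+\min\{z,g(z-d+\tau)\}\ge1+\tau$. Both definitions of $q$ give $q\ge(1-z^2)/2$. Therefore
\[
G(a)\ge z+(1-z)(q+a)+\frac{a^2}2\ge\frac{1+z-z^2+z^3}2+(1-z)a+\frac{a^2}2.
\]
By \eqref{eq:quad} and $\varphi(z)\le0.78$,
\[
\varphi(z+a)\le\varphi(z)+0.445a+0.15a^2\le0.5+0.285z+0.095z^2+0.445a+0.15a^2.
\]
Put $p(z)=0.215-0.595z+0.5z^2$ and $\theta=z-0.555$. Subtracting gives
\[
G(a)-\varphi(z+a)\ge z\,p(z)-\theta a+0.35a^2.
\]
The quadratic $p$ has negative discriminant, so we are done if $\theta\le0$. The quadratic $p(z)-0.23\theta=0.5z^2-0.825z+0.34265$ also has negative discriminant. If $\theta>0$, then $z\ge3.4\theta$ because $z\le0.78$. So
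\[
z\,p(z)\ge0.78\theta^2\ge\theta^2/1.4\ge\theta a-0.35a^2.
\]

\paragraph{Case 2: $G(a)$ with $a\ge d$.}
Now $\tau\le a$ always holds. Using $g\ge1$,
\[
G(a)\ge1+\E[\min\{d,g\tau\}]=1+q'd+d^2-\frac{d^2}{2g}.
\]
If $w\le\gamma$, then $q'\ge0.22$, and this is at least $1+0.22d+0.5d^2$. If $w>\gamma$, it equals $1+d/2+d^3/2-d^2/(2g)$. From $(3d-2)^2\ge0$ and $g\ge0.78(1+d)$ we get
\[
\frac{d^3}2\ge\frac{2d^2}3-\frac{2d}9,\qquad
\frac{d^2}{2g}\le\frac d{1.56}\cdot\frac d{1+d}\le\frac d{1.56}\cdot\frac{4+9d}{25}=\frac{d(4+9d)}{39}.
\]
So in both cases $G(a)\ge1+0.175d+0.435d^2$. By \eqref{eq:quad},
\[
\varphi(z+a)\le\varphi(1+d)\le0.885+0.504d+0.168d^2.
\]
The difference of these bounds is $0.115-0.329d+0.267d^2$, which is positive since its discriminant is negative.

\paragraph{Case 3: $F(a,b)$ with $b\ge d$.}
Here $F(a,b)=z+w\Pr[\tau\le a]\ge G(a)\ge\varphi(a+z)\ge\varphi(a+b)$.

\paragraph{Case 4: $F(a,b)$ with $a,b<d$.}
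Put $u=a+b$ and $\ell(a)=w(q+a)+z(1-q-a)$. Then $F(a,b)=\ell(a)+z\max\{0,u-d\}$. We claim that $\ell(0)$ and $\ell(d)$ are both at least $1/2+3d/8$. If $w\le\gamma$, then
\[
\ell(0)=w(1-z)+z^2=\frac12+\frac d2-\frac{d^2}8+2\Big(z-\frac12-\frac d4\Big)^2,
\]
and $\ell(d)=z(1-w)+w^2$ is the same expression with $w$ in place of $z$. If $w>\gamma$, then $0<w-z\le1-d$, so
\[
\ell(d)\ge\ell(0)=\frac{1+d}2-\frac{d^2(w-z)}2\ge\frac{1+d}2-\frac d8.
\]
This proves the claim. By \eqref{eq:quad}, $\varphi(d)\le1/2+3d/8$. As $\ell$ is linear, $\ell(a)\ge\varphi(d)$, which settles the case $u\le d$.

Suppose $d<u<2d$. The slope of $\ell$ is $w-z$, and $a\ge u-d$. Comparing $\ell(a)$ with $\ell(0)$ if $w\ge z$, and with $\ell(d)$ otherwise, gives
\[
F(a,b)\ge\varphi(d)+\max\{w,z\}(u-d)\ge\varphi(d)+\frac{1+d}2(u-d).
\]
On $[0,2d]$, \eqref{eq:phi} gives $\varphi'=\lambda\varphi\le\lambda(1+2d)/2\le(1+d)/2$. So $F(a,b)\ge\varphi(u)$.

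\paragraph{Case 5: $F(a,b)$ with $b<d\le a$.}
Here $F(a,b)=w+z(q'+b)$, and it suffices to show that this is at least $\varphi(w+b)$.

If $w>\gamma$, by convexity we need only check $b=0$ and $b=d$. At $b=0$ we use $w\ge\varphi(w)$. At $b=d$ we have $q'+d\ge1/2$, so the expression is at least $w+z/2=(1+w+d)/2\ge\varphi(w+d)$. Both inequalities come from \eqref{eq:phi}.

If $w\le\gamma$, put $u=w+b\le2w+z-1\le1.34$. Since $q'=1-w$ and $z\ge1-w+b$,
\[
F(a,b)\ge w+(1-w+b)^2\ge\max\Big\{\frac34,\ \frac7{16}+\frac u2\Big\}.
\]
The first bound is $w+(1-w)^2\ge3/4$, and the second uses $s^2\ge s/2-1/16$. For $u\le1/2$, \eqref{eq:phi} gives $\varphi(u)\le3/4$. On $[0.5,1.34]$ we have $\varphi(u)\le7/16+u/2$ by convexity, because $\varphi(0.5)<0.67$ and $\varphi(1.34)<1.08$. This completes the proof. \qed

\end{document}
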